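\documentclass[1p]{elsarticle}

\usepackage{amsfonts,amsmath,amssymb}
\usepackage[colorlinks,linkcolor={blue}]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\par\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\par\medskip}
\newcommand{\Inv}{\operatorname{Inv}}

\begin{document}
\begin{frontmatter}
\title{A short proof of the non-perturbative topological persistence theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sp\'olnik and Capi\'nski proved that if a disc bundle over a closed manifold
covers itself under a continuous map, then, in the orientable case, the
rational cohomology of the base injects into that of the maximal invariant set.
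Their proof, like Floer's proof of the perturbative version, rests on the
Conley index. We give a direct proof, which pulls a Thom class back along the
map and then takes one cup product. It uses only textbook algebraic topology,
and it also shows which coefficient rings are allowed.
\end{abstract}

\begin{keyword}
normally hyperbolic invariant manifolds, cohomology of invariant sets,
covering relations, Thom class
\MSC[2010] 37D10, 37B30, 55N05.
\end{keyword}
\end{frontmatter}

\section{Introduction}

This paper gives a short proof of a theorem of Sp\'olnik and Capi\'nski
\cite{SC} on the cohomology of invariant sets. We first recall where the theorem
comes from.

A compact invariant manifold of a diffeomorphism is \emph{normally hyperbolic}
if its normal directions split into an expanding and a contracting bundle, with
rates that dominate the rates along the manifold. Such manifolds survive small
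$C^1$ perturbations \cite{HPS}, and by a theorem of Ma\~n\'e \cite{Mane} they
are the only persistent ones. When the domination is lost, the invariant set
need not remain a manifold \cite{JK}.

Floer \cite{Floer87,Floer90} discovered that the cohomology survives
nonetheless: after a small $C^0$ perturbation, the cohomology ring of the
original manifold embeds in that of a nearby invariant set. Capi\'nski and
Kubica \cite{CK} replaced the smallness assumption by a covering relation, a
condition in the style of Zgliczy\'nski and Gidea \cite{ZG} that makes sense for
any continuous map of a vector bundle. Using intersection numbers, they proved
that the invariant set meets every fibre. The theorem of \cite{SC} obtains
Floer's conclusion from the covering relation.

The proof in \cite{SC} builds on Mrozek's Conley index for maps \cite{Mrozek}.
It equips the index with a module structure, shows that this structure is
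independent of the index pair and invariant under continuation, and computes it
for a model map. Our proof needs no index pairs, Leray reduction or continuation
theorem. We show by induction that a Thom class can be supported on points that
stay in the disc bundle for $n$ steps (Lemma \ref{lem:pullback}). The inductive
step consists of one excision and one homotopy on a single fibre. The theorem
then follows from a cover of the disc bundle by two open sets.

Several ingredients come from earlier work. Combining the Thom isomorphism with
tautness to detect cohomology classes of an invariant set is Floer's idea, and
it is also used in \cite{SC}. An excision followed by a pull-back is how the
index map is defined in \cite{Mrozek}. Passing topological information through a
chain of windows goes back to Easton \cite{Easton}, and the argument with two
open sets is the usual one for cup-length estimates \cite{CLOT}. Our
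contribution is the observation that these can be applied directly to finite
orbit segments, so that no invariant of the dynamics has to be constructed.

We state the results in Section \ref{sec:main} and list the textbook facts we
use in Section \ref{sec:prelim}. Section \ref{sec:thom} contains the induction,
Section \ref{sec:proof} completes the proof, and Section \ref{sec:concl} makes
some closing comments.

\section{Statement of the main result}\label{sec:main}

The setting is that of \cite{SC}. Let $\Lambda$ be a compact connected smooth
manifold without boundary. Let $E^u$ and $E^s$ be smooth Banach vector bundles
over $\Lambda$ of finite ranks $u,s\geq0$. This means that their transition
functions preserve a norm, so that the fibres carry norms $\|\cdot\|$. Put
$E=E^u\oplus E^s$, with projection $\pi:E\to\Lambda$, and write points of $E$ as
$(\theta;x,y)$ with $x\in E^u_\theta$ and $y\in E^s_\theta$. Define
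\begin{align*}
D&=\{(\theta;x,y)\in E:\ \|x\|\leq1,\ \|y\|\leq1\},\\
D^-&=\{(\theta;x,y)\in D:\ \|x\|=1\},\\
D^+&=\{(\theta;x,y)\in D:\ \|y\|=1\}.
\end{align*}

\begin{definition}[\cite{CK,SC}]\label{def:cov}
For a continuous map $f:E\to E$ we write $D\overset{f}{\Longrightarrow}D$ if
there is a homotopy $h_t:D\to E$, $t\in[0,1]$, with $h_0=f|_D$ and the following
properties.
\begin{itemize}
\item[(C1)] $h_t(D^-)\cap D=\emptyset$ and $h_t(D)\cap D^+=\emptyset$ for all
$t$.
\item[(C2)] $h_1(\theta;x,y)=(\eta(\theta);A_\theta x,0)$, where
$\eta:\Lambda\to\Lambda$ is continuous and
$A_\theta:E^u_\theta\to E^u_{\eta(\theta)}$ is a linear map with
$\|A_\theta x\|>1$ whenever $\|x\|=1$.
\item[(C3)] If $E^u$ and $\Lambda$ are both orientable, then $\deg\eta\neq0$.
Otherwise the mod $2$ degree $\deg_2\eta$ is non-zero.
\end{itemize}
\end{definition}

For $u=0$ the map $A_\theta$ is the map between zero spaces. The cases $u=0$ and
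$s=0$ will need no separate treatment.

A \emph{full orbit in $D$} is a sequence $(q_i)_{i\in\mathbb Z}$ in $D$ with
$f(q_i)=q_{i+1}$ for all $i$. Let $\Inv(D,f)$ be the set of points lying on such
orbits, and let $\tilde\pi$ be the restriction of $\pi$ to this set. We denote
Alexander--Spanier cohomology by $\bar H^*$.

\begin{theorem}[{\cite[Theorem 2]{SC}}]\label{thm:main}
If $E^u$ and $\Lambda$ are orientable and $D\overset{f}{\Longrightarrow}D$, then
the ring homomorphism
\[
\tilde\pi^*:\bar H^*(\Lambda;\mathbb Q)\to\bar H^*(\Inv(D,f);\mathbb Q)
\]
is injective.
\end{theorem}

We deduce this from the following statement, which has no degree assumption.
From now on $R$ is a commutative ring with identity.

\begin{theorem}\label{thm:kernel}
Assume (C1) and (C2), and assume that $E^u$ is orientable or $R=\mathbb Z_2$. If
$\alpha\in\bar H^*(\Lambda;R)$ satisfies $\tilde\pi^*\alpha=0$, then
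$(\eta^*)^n\alpha=0$ for some $n\geq0$.
\end{theorem}

This also settles the other choices of coefficients discussed in
\cite[Remarks 3 and 4]{SC}.

\begin{corollary}\label{cor:coeff}
If $D\overset{f}{\Longrightarrow}D$, then $\tilde\pi^*$ is injective with
coefficients in $R$ in each of these cases:
\begin{itemize}
\item[a)] $E^u$ and $\Lambda$ are orientable and $\deg\eta$ is invertible in
$R$;
\item[b)] $E^u$ or $\Lambda$ is non-orientable and $R=\mathbb Z_2$;
\item[c)] $E^u$ is orientable, $f$ is a homeomorphism of $E$, and $R$ is
arbitrary.
\end{itemize}
\end{corollary}

\begin{remark}
Remark 3 of \cite{SC} allows any field of non-zero characteristic. Presumably
characteristic zero is meant, since the condition on the degree in a) cannot be
dropped. Take $u=0$, $E=S^1\times\mathbb C$ with $S^1\subset\mathbb C$, and the
solenoid map $f(z;y)=(z^2;\,z/2+y/4)$. Shrinking the second coordinate gives
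$D\overset{f}{\Longrightarrow}D$ with $\eta(z)=z^2$. Since $f$ is injective on
$D$, it restricts to a homeomorphism of $\Inv(D,f)$, and there
$\tilde\pi\circ f=\eta\circ\tilde\pi$. As $\eta^*$ vanishes on
$\bar H^1(S^1;\mathbb Z_2)\neq0$, so does $\tilde\pi^*$.
\end{remark}

\section{Preliminaries}\label{sec:prelim}

\subsection{Singular and Alexander--Spanier cohomology}

We write $H^*$ for singular cohomology with coefficients in $R$. On manifolds it
is naturally isomorphic to $\bar H^*$ \cite[Section 6.9]{Spanier}, and we
identify the two there. The only other property of $\bar H^*$ that we need is
tautness.

\begin{theorem}[{see \cite[Theorem 6.6.2]{Spanier}}]\label{thm:taut}
Let $K$ be a closed subset of a manifold $M$. If a class in $H^*(M)$ restricts
to zero in $\bar H^*(K)$, then it restricts to zero in $H^*(U)$ for some open
set $U\supset K$.
\end{theorem}

We use excision in the following form \cite[Section 3.1]{Hatcher}: if the
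interiors of $V,W\subset X$ cover $X$, then the restriction
$H^*(X,V)\to H^*(W,W\cap V)$ is an isomorphism. We also use a standard property
of the relative cup product \cite[Section 3.2]{Hatcher}.

\begin{lemma}\label{lem:cup}
Let $X=V\cup W$ with $V$ and $W$ open. If $a\in H^*(X)$ vanishes on $W$, then
$a\smile b=0$ in $H^*(X,V)$ for every $b\in H^*(X,V)$.
\end{lemma}
\begin{proof}
By exactness $a$ comes from $H^*(X,W)$. So $a\smile b$ comes from
$H^*(X,V\cup W)=0$.
\end{proof}

\subsection{Cohomology of vector bundles}

Let $B_\theta=\{(\theta;x,0):\|x\|\leq1\}$ and
$\partial B_\theta=B_\theta\cap D^-$. We regard $B_\theta$ as the unit ball of
$E^u_\theta$. For $D^-\subset V\subset D$, we call $\tau\in H^u(D,V)$ a
\emph{Thom class} if it restricts to a generator of
$H^u(B_\theta,\partial B_\theta)\cong R$ for every $\theta\in\Lambda$.

Shrinking $y$ to $0$ deforms $(D,D^-)$ fibrewise onto the unit disc and sphere
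bundles of $E^u$. Thom's theorem therefore reads as follows.

\begin{theorem}[{see \cite[Corollary 4D.9 and Theorem 4D.10]{Hatcher}}]
\label{thm:thom}
If $E^u$ is orientable or $R=\mathbb Z_2$, then $H^u(D,D^-)$ contains a Thom
class. For every Thom class $\tau\in H^u(D,D^-)$, the map
$\beta\mapsto\pi^*\beta\smile\tau$ is an isomorphism
$H^k(\Lambda)\to H^{k+u}(D,D^-)$.
\end{theorem}

\subsection{Brouwer degree}

The next fact is classical and goes back to Hopf.

\begin{proposition}\label{prop:deg}
Suppose that $\Lambda$ is orientable and $d=\deg\eta$ is invertible in $R$, or
that $R=\mathbb Z_2$ and $d=\deg_2\eta\neq0$. Then $\eta^*$ is injective on
$H^*(\Lambda)$.
\end{proposition}
\begin{proof}
Naturality of the cap product gives
$\eta_*([\Lambda]\frown\eta^*\alpha)=d\,[\Lambda]\frown\alpha$, where
$[\Lambda]$ is the fundamental class. By Poincar\'e duality
\cite[Theorem 3.30]{Hatcher}, the right-hand side vanishes only for $\alpha=0$.
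\end{proof}

\section{Pulling back Thom classes}\label{sec:thom}

Assume that (C1) and (C2) hold, and that $E^u$ is orientable or
$R=\mathbb Z_2$. Define compact sets
\[
S_0=\{(\theta;x,y)\in D:\ x=0\},\qquad S_{n+1}=D\cap f^{-1}(S_n).
\]
If $p\in S_n$, then $p,f(p),\dots,f^n(p)$ all lie in $D$. Since
$f(D^-)\cap D=\emptyset$, we have $S_n\subset D\setminus D^-$ for all $n$.

\begin{lemma}\label{lem:pullback}
For every $n\geq0$, the group $H^u(D,D\setminus S_n)$ contains a Thom class.
\end{lemma}
\begin{proof}
Stretching $x$ radially deforms $D\setminus S_0$ onto $D^-$. Hence
$H^u(D,D\setminus S_0)\cong H^u(D,D^-)$, and the case $n=0$ follows from Theorem
\ref{thm:thom}.

Suppose that $\tau\in H^u(D,D\setminus S_n)$ is a Thom class, and put
$Y=E\setminus D^+$. Since $S_n\subset D\setminus D^-$, the space $Y$ is covered
by the open sets $Y\setminus S_n$ and $\{\|x\|<1,\ \|y\|<1\}$, and the latter
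lies in $D\cap Y$. By excision there is a class
\[
\sigma\in H^u(Y,Y\setminus S_n)
\]
that agrees with $\tau$ on $(D\cap Y,(D\cap Y)\setminus S_n)$. Each $B_\theta$
lies in $D\cap Y$, so $\sigma$ restricts to a generator on each
$(B_\theta,\partial B_\theta)$.

By (C1) and the definition of $S_{n+1}$, the map $f$ sends
$(D,D\setminus S_{n+1})$ to $(Y,Y\setminus S_n)$. We claim that
$f^*\sigma\in H^u(D,D\setminus S_{n+1})$ is a Thom class. Fix $\theta$. By (C2)
the map $A_\theta$ is invertible, so
\[
\varphi(x)=\frac{\|x\|}{\|A_\theta x\|}\,A_\theta x,\qquad\varphi(0)=0,
\]
defines a homeomorphism
$(B_\theta,\partial B_\theta)\to(B_{\eta(\theta)},\partial B_{\eta(\theta)})$.
We have homotopies of maps of pairs
\[
f\simeq A_\theta\simeq\varphi:\ (B_\theta,\partial B_\theta)\to(Y,Y\setminus S_n).
\]
The first is $h_t$, which is a homotopy of pairs by (C1). The second is the
straight-line homotopy. It stays in $\{y=0\}\subset Y$, and it keeps
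$\partial B_\theta$ in $\{\|x\|\geq1\}$, which is disjoint from $S_n$. Thus the
restriction of $f^*\sigma$ to $(B_\theta,\partial B_\theta)$ is the pull-back of
a generator by the homeomorphism $\varphi$, and so is a generator.
\end{proof}

\section{Proof of the main result}\label{sec:proof}

The idea is that a class which vanishes on $\Inv(D,f)$ also vanishes near the
midpoints of long orbit segments in $D$. Its pull-back by $f^n$ then vanishes
near $S_{2n}$, where a Thom class is supported, so the product of the two
classes is zero. We begin with the statement about midpoints.

\begin{lemma}\label{lem:compact}
The set $\Inv(D,f)$ is compact. For every open set $U\supset\Inv(D,f)$ there is
an $n$ with $f^n(S_{2n})\subset U$.
\end{lemma}
\begin{proof}
The full orbits in $D$ form a closed subset of the compact space
$D^{\mathbb Z}$, and $\Inv(D,f)$ is its image under a coordinate projection. If
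the second claim fails, then for every $n$ there is an orbit segment
$q^n_{-n},\dots,q^n_n$ in $D$ with $q^n_0\notin U$. A diagonal subsequence
converges to a full orbit $(q_i)$ in $D$ with $q_0\notin U$, which is a
contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:kernel}]
The homotopy $\pi\circ h_t$ joins $\pi\circ f$ to $\eta\circ\pi$ on $D$, and $D$
is a deformation retract of $E$. Therefore
\begin{equation}\label{eq:commute}
f^*\circ\pi^*=\pi^*\circ\eta^*:\ H^*(\Lambda)\to H^*(E).
\end{equation}

Let $\tilde\pi^*\alpha=0$. By Theorem \ref{thm:taut}, the class $\pi^*\alpha$
vanishes on some open neighbourhood $U$ of $\Inv(D,f)$ in $E$. Take $n$ from
Lemma \ref{lem:compact}, so that the relatively open sets
\[
V=D\setminus S_{2n},\qquad W=D\cap f^{-n}(U)
\]
cover $D$. Put $\beta=(\eta^*)^n\alpha$. By \eqref{eq:commute} we have
$\pi^*\beta=(f^n)^*\pi^*\alpha$, and this class vanishes on $W$ because
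$f^n(W)\subset U$.

Lemma \ref{lem:pullback} provides a Thom class $\tau\in H^u(D,V)$, and Lemma
\ref{lem:cup} gives $\pi^*\beta\smile\tau=0$ in $H^*(D,V)$. Restricting this
equality to $(D,D^-)$ and applying Theorem \ref{thm:thom}, we get $\beta=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} and Corollary \ref{cor:coeff}]
By Theorem \ref{thm:kernel} it is enough to know that $\eta^*$ is injective. In
cases a) and b) this is Proposition \ref{prop:deg}. In case c) it follows from
\eqref{eq:commute}, since $f^*$ and $\pi^*$ are isomorphisms. Theorem
\ref{thm:main} is case a) with $R=\mathbb Q$, which applies because
$\deg\eta\neq0$.
\end{proof}

\section{Conclusions}\label{sec:concl}

The two conditions in (C1) are what is needed to pull a Thom class back by $f$,
and doing so finitely many times proves the persistence theorem. The degree
condition enters only at the end, to make $\eta^*$ injective. The argument does
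not produce the module structure on the Conley index developed in \cite{SC},
which is defined for general isolated invariant sets in a vector bundle and is
of independent interest.

\end{document}
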